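\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Circle}{\mathbb{S}^{1}}
\newcommand{\dd}{\mathop{}\!{d}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\QH}{\mathcal{Q}_H}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\avg}{\langle}{\rangle}

\title[The Y-partition by averaging along rays]
{Optimality of the Y-partition\\ by averaging along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sundqvist recently showed, by transplantation to the sphere, that three
equal sectors form the only minimal spectral three-partition for the disc
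and for the planar harmonic oscillator. We give a short direct proof of
both theorems, uniqueness included. An average along rays turns three
segregated functions into three segregated functions on the circle, without
raising the shifted quadratic form. Brouwer's theorem lets us give the
averages equal norms, and the Poincar\'e inequality on an arc finishes the
proof. The spectral input is the inequality $j_{3/2,1}<j_{0,2}$ for the
disc, and $5<6$ for the oscillator. We use neither the spherical
three-partition theorem nor the general theory of minimal partitions.
\end{abstract}

\maketitle

\section{Introduction}

On a circle it is elementary that three equal arcs form the best spectral
three-partition. We show that the corresponding statements for the disc and
for the harmonic oscillator reduce to this one. The reason is that, in both
problems, only one radial eigenvalue lies at or below the energy of three
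equal sectors. The argument is written out for the disc, and
Section~\ref{sec:oscillator} lists the changes for the oscillator.

\subsection{The disc problem and the main statements}

Let $B\subset\R^2$ be the open unit disc, with polar coordinates
$(r,\phi)$. Functions on $B$ are real, and for open $D\subset B$ we view
$H^1_0(D)$ as a subspace of $H^1_0(B)$ by zero extension. Put
\[
 \Ray(u)=\frac{\int_B\abs{\nabla u}^2\dd x}{\int_Bu^2\dd x},
 \qquad
 \lambda_1(D)=\inf_{0\ne u\in H^1_0(D)}\Ray(u).
\]
A \emph{three-partition} consists of three disjoint, nonempty, connected
open sets $D_1,D_2,D_3\subset B$, called cells. Its energy is
$\max_i\lambda_1(D_i)$, and $\mathfrak L_3(B)$ is the infimum of all such
energies. We call a partition \emph{regular strong} if its cells are the
components of the complement of an interface made of finitely many smooth
arcs, which meet at finitely many vertices. Isolated interface points are
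not allowed.

Let $j_{\nu,n}$ be the $n$th positive zero of $J_\nu$, and set
$\kappa=j_{3/2,1}$ and $L=\kappa^2$. Given $\alpha\in\R$, put
$\alpha_i=\alpha+2\pi(i-1)/3$. The \emph{Y-partition} has the cells
\[
 \Sigma_i(\alpha)=\{(r,\phi)\colon 0<r<1,\
       \alpha_i<\phi<\alpha_i+2\pi/3\},\qquad i=1,2,3,
\]
and its \emph{sector states} are
\begin{equation}\label{eq:states}
 U_i^\alpha=J_{3/2}(\kappa r)\sin\bigl(\tfrac32(\phi-\alpha_i)\bigr)
 \quad\text{in }\Sigma_i(\alpha),
 \qquad U_i^\alpha=0\quad\text{elsewhere}.
\end{equation}
The three theorems of this introduction are due to
Sundqvist~\cite{Sundqvist}; our contribution is the proof.

\begin{theorem}\label{thm:main}
We have $\mathfrak L_3(B)=j_{3/2,1}^2$, and the Y-partition attains this
value. If $(D_1,D_2,D_3)$ is any minimizing three-partition, then, for some
$\alpha$ and after relabeling,
\begin{equation}\label{eq:cells}
 D_i\subset\Sigma_i(\alpha),\qquad
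 H^1_0(D_i)=H^1_0(\Sigma_i(\alpha)),\qquad i=1,2,3,
\end{equation}
and the nonnegative ground states of $D_i$ are the positive multiples of
$U_i^\alpha$. If the partition is also regular strong, then
$D_i=\Sigma_i(\alpha)$.
\end{theorem}

This follows from a statement about functions. A triple $(u_1,u_2,u_3)$ is
\emph{segregated} if $u_i\ge0$ and $u_iu_j=0$ almost everywhere for
$i\ne j$. We allow members of the triple to be zero unless we say
otherwise.

\begin{theorem}\label{thm:functional}
A segregated triple of nonzero functions in $H^1_0(B)$ satisfies
$\max_i\Ray(u_i)\ge L$. The maximum equals $L$ exactly when, after
relabeling, $u_i=M_iU_i^\alpha$ for some $\alpha\in\R$ and $M_i>0$.
\end{theorem}

\subsection{The planar harmonic oscillator}

The operator $H=-\Delta+\abs{x}^2$ has the form domain
$\QH=\{u\in H^1(\R^2)\colon\abs{x}u\in L^2(\R^2)\}$ and the Rayleigh
quotient
\[
 \Ray_H(u)=\frac{\int_{\R^2}(\abs{\nabla u}^2+\abs{x}^2u^2)\dd x}
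                {\int_{\R^2}u^2\dd x}.
\]
For open $D\subset\R^2$, let $\QH(D)$ be the closure of $C_c^\infty(D)$ in
the form norm. Partitions of the plane and their energies are defined as
above, using $\Ray_H$ on $\QH(D)$; interface arcs may now be unbounded.
We write $\Sigma_i^\infty(\alpha)$ for the sectors with $0<r<\infty$.

\begin{theorem}\label{thm:oscillator}
The least energy of a three-partition for $H$ is $5$. More precisely,
Theorems~\ref{thm:main} and~\ref{thm:functional} remain true when $B$,
$H^1_0$, $\Ray$, $L$, $\Sigma_i(\alpha)$, and $J_{3/2}(\kappa r)$ are
replaced by $\R^2$, $\QH$, $\Ray_H$, $5$, $\Sigma_i^\infty(\alpha)$, and
$r^{3/2}e^{-r^2/2}$.
\end{theorem}

\subsection{The idea of the proof}

Let $m_i(\phi)$ be a suitably weighted average of $u_i$ over the ray with
angle $\phi$. A ray may meet several cells, so the $m_i$ are not
segregated. However, the functions
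\[
 f_i=\Bigl(m_i-\sum_{j\ne i}m_j\Bigr)_+
\]
are segregated, and we prove that
\[
 \sum_i\int_B\bigl(\abs{\nabla u_i}^2-Lu_i^2\bigr)\dd x
 \ge\sum_i\int_{\Circle}\bigl(\abs{f_i'}^2-\tfrac94f_i^2\bigr)\dd\phi.
\]
This is done ray by ray, by merging the $u_i$ into one function
$\sum_ie_iu_i$ with $\abs{e_i}=1$. If one $m_i$ exceeds the sum of the
others, the $e_i$ are signs. If not, the $m_i$ are the side lengths of a
triangle, and the $e_i$ are the directions of its sides. The right-hand
side above is nonnegative as soon as the $f_i$ have equal norms, and we
can arrange this by multiplying the $u_i$ by constants. The bound and its
equality case then come from one chain of inequalities.

\subsection{Background}

Helffer and Hoffmann-Ostenhof conjectured that the Y-partition is minimal
for the disc and proved it under a topological hypothesis~\cite{HH}. Other
conditional results were obtained by Bonnaillie-No\"el and
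Helffer~\cite{BH} and by Berkolaiko, Canzani, Cox, and
Marzuola~\cite{BCCM}.

The only earlier complete proof that we know is that of~\cite{Sundqvist}.
It constructs a radial map from the disc to the sphere and proves a
stretching inequality for this map, with separate arguments for the disc
and the oscillator. The lower bound is then imported from the theorem of
Helffer, Hoffmann-Ostenhof, and Terracini on three-partitions of the
sphere~\cite{HHTsphere}, whose proof rests on the existence and regularity
theory of~\cite{HHTnodal}. For uniqueness, \cite{Sundqvist} also needs the
extremality inequalities of~\cite{HHTnodal} and unique continuation. None
of these ingredients appears below.

We do keep three things from~\cite{Sundqvist}. Our average is built on the
angular-energy measure $J_{3/2}(\kappa r)^2\dd r/r$ used there.
Lemma~\ref{lem:circle} is a variant of the angular rigidity lemma of that
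paper. The passage from ground states to cells in
Section~\ref{sec:cells} is Sundqvist's argument, which we include for
completeness.

\subsection{Barycenters and the present comparison}

A segregated triple is a map into a tree with three legs, a viewpoint used
by Caffarelli and Lin~\cite{CL}. The combinations $u_i-\sum_{j\ne i}u_j$
are familiar from the work of Conti, Terracini, and Verzini~\cite{CTV}. In
this language $(f_1,f_2,f_3)$ is a barycenter in the tree; for the formula,
see Hotz et al.~\cite{Hotz}. Our choice of the $e_i$ adapts the idea by
which Izeki and Nayatani show that tree-valued maps satisfy the same
Poincar\'e inequality as scalar functions~\cite[Section~5]{IN}: one places
the tree in a Euclidean space in a way that respects the barycenter.
Normalizing test functions by a topological argument goes back at least to
Szeg\H{o}~\cite{Szego}. Lemma~\ref{lem:balance} is a standard consequence
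of the Knaster--Kuratowski--Mazurkiewicz lemma, and we prove it with a map
of the type used by Nash~\cite{Nash}. These works supplied ideas, but no
result from them is assumed.

\subsection{Organization}

Section~\ref{sec:average} compares the disc with the circle, and
Section~\ref{sec:circle} treats the circle. Theorems~\ref{thm:main}
and~\ref{thm:functional} follow in Section~\ref{sec:proofs}.
Section~\ref{sec:general}, which is not needed for the main theorems,
discusses more cells and annuli. Section~\ref{sec:oscillator} proves
Theorem~\ref{thm:oscillator}.

\section{A radial average from the disc to the circle}\label{sec:average}

In this section we compare the shifted forms
\[
 Q(u)=\int_B\bigl(\abs{\nabla u}^2-Lu^2\bigr)\dd x,
 \qquad
 E(f)=\int_0^{2\pi}\bigl(\abs{f'}^2-\tfrac94f^2\bigr)\dd\phi
\]
on $H^1_0(B)$ and $H^1(\Circle)$.

\subsection{An inequality on one ray}

Let $X$ be the space of \emph{complex-valued} functions $g$ on $(0,1)$ such
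that $g(\abs{x})$ belongs to $H^1_0(B;\mathbb C)$. It contains
$C_c^\infty([0,1))$ as a dense subspace. On $X$ consider the Hermitian form
\[
 q(g)=\int_0^1\bigl(\abs{g'}^2-L\abs{g}^2\bigr)r\dd r.
\]
Its eigenvalues in $L^2(r\dd r)$ are $j_{0,n}^2-L$, $n\ge1$. The second one
is positive, because
\begin{equation}\label{eq:gap}
 j_{3/2,1}=4.493\ldots<5.520\ldots=j_{0,2}.
\end{equation}
(To avoid tables, note that $J_2(t)=-J_0(t)-2J_0'(t)/t$ has opposite signs
at $j_{0,1}$ and $j_{0,2}$, so $j_{3/2,1}<j_{2,1}<j_{0,2}$.)

Let $R(r)=cJ_{3/2}(\kappa r)$, where $c>0$ is chosen so that
$\int_0^1R^2\dd r/r=1$. Then $R\in X$, $R>0$ on $(0,1)$, and
$R=O(r^{3/2})$, $R'=O(r^{1/2})$ at the origin. Define
\[
 \avg{g}=\int_0^1g(r)R(r)\frac{\dd r}{r},
 \qquad\text{so that}\qquad \avg{R}=1.
\]
This functional is bounded on $L^2(r\dd r)$, since
$\int_0^1R^2r^{-3}\dd r<\infty$. Bessel's equation reads
$-(rR')'-LrR=-\frac94R/r$. Integration by parts for
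$g\in C_c^\infty([0,1))$, followed by density, gives
\begin{equation}\label{eq:pairing}
 q(g,R)=-\tfrac94\avg{g}\quad(g\in X),
 \qquad\text{and in particular}\qquad q(R)=-\tfrac94.
\end{equation}

\begin{lemma}\label{lem:ray}
Every $g\in X$ satisfies $q(g)\ge-\frac94\abs{\avg{g}}^2$, with equality
only if $g=\avg{g}R$.
\end{lemma}

\begin{proof}
Put $h=g-\avg{g}R$. By~\eqref{eq:pairing}, $q(h,R)=0$ and
$q(g)=q(h)-\frac94\abs{\avg{g}}^2$. Suppose that $h\ne0$ and $q(h)\le0$.
Then $q\le0$ on the span of $h$ and $R$, which is two-dimensional because
$\avg{h}=0$ and $\avg{R}=1$. By the min--max principle the second
eigenvalue of $q$ is nonpositive, contradicting~\eqref{eq:gap}.
\end{proof}

\subsection{The comparison for segregated triples}

Let $u\in H^1_0(B)$. Then $u(\cdot,\phi)\in X$ for almost every $\phi$, and
\begin{equation}\label{eq:polar}
 Q(u)=\int_0^{2\pi}\Bigl[q\bigl(u(\cdot,\phi)\bigr)
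        +\int_0^1\abs{\partial_\phi u}^2\frac{\dd r}{r}\Bigr]\dd\phi.
\end{equation}
Moreover, the function $\avg{u}(\phi)=\avg{u(\cdot,\phi)}$ lies in
$H^1(\Circle)$, and almost everywhere
\begin{equation}\label{eq:CS}
 \abs{\avg{u}'}^2=\abs{\avg{\partial_\phi u}}^2
 \le\int_0^1\abs{\partial_\phi u}^2\frac{\dd r}{r}
\end{equation}
by the Cauchy--Schwarz inequality. These facts are clear for
$u\in C_c^\infty(B)$. They extend by density: if a sequence of such
functions is Cauchy in $H^1_0(B)$, then it is Cauchy in $L^2(\Circle;X)$,
and its averages are Cauchy in $H^1(\Circle)$.

\begin{proposition}\label{prop:comparison}
Let $(u_1,u_2,u_3)$ be a segregated triple in $H^1_0(B)$, and put
\begin{equation}\label{eq:barycenter}
 f_i=\Bigl(\avg{u_i}-\sum_{j\ne i}\avg{u_j}\Bigr)_+ .
\end{equation}
Then $(f_1,f_2,f_3)$ is a segregated triple in $H^1(\Circle)$, and
\begin{equation}\label{eq:comparison}
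 \sum_iQ(u_i)\ge\sum_iE(f_i).
\end{equation}
If equality holds, then $u_i(r,\phi)=R(r)f_i(\phi)$ almost everywhere for
each $i$.
\end{proposition}

\begin{proof}
The functions $m_i=\avg{u_i}$ are nonnegative and lie in $H^1(\Circle)$.
Hence $f_i\in H^1(\Circle)$, and at each angle at most one $f_i$ is
positive. Recall that the gradient of a Sobolev function vanishes almost
everywhere on its zero set. Thus, at almost every point of almost every
ray,
\begin{equation}\label{eq:one}
 (u_i,\nabla u_i)\ne0\quad\text{for at most one index }i.
\end{equation}

\emph{The angular term.} For almost every $\phi$ we have
\begin{equation}\label{eq:angular}
 \sum_i\int_0^1\abs{\partial_\phi u_i}^2\frac{\dd r}{r}
 \ge\sum_i\abs{f_i'(\phi)}^2 .
\end{equation}
Indeed, the right-hand side is zero almost everywhere on the set where all
$f_i$ vanish. On the set where, say, $f_1>0$, it equals
$\abs{\avg{u_1-u_2-u_3}'}^2$, and we apply \eqref{eq:CS}
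and~\eqref{eq:one}.

\emph{The radial term.} Fix an angle $\phi$ for which \eqref{eq:one} holds
for almost every $r$ and all $u_i(\cdot,\phi)$ lie in $X$. Choose complex
numbers $e_1,e_2,e_3$ of modulus one as follows.
\begin{enumerate}
\item[(a)] If $f_i(\phi)>0$ for some $i$, take $e_i=1$ and $e_j=-1$ for
$j\ne i$.
\item[(b)] Otherwise $\abs{m_1-m_2}\le m_3\le m_1+m_2$ at $\phi$. The $m_i$
are then the side lengths of a possibly degenerate triangle, and we take
the $e_i$ so that $\sum_ie_im_i=0$.
\end{enumerate}
In both cases $g=\sum_ie_iu_i(\cdot,\phi)\in X$ satisfies
$\avg{g}=\max_if_i(\phi)$. By~\eqref{eq:one} there are no cross terms in
$q(g)$, so Lemma~\ref{lem:ray} gives
\begin{equation}\label{eq:radial}
 \sum_iq\bigl(u_i(\cdot,\phi)\bigr)=q(g)\ge-\tfrac94\sum_if_i(\phi)^2 .
\end{equation}
The two ends of~\eqref{eq:radial} do not involve the $e_i$, whose
dependence on $\phi$ is therefore irrelevant. Adding \eqref{eq:angular}
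and~\eqref{eq:radial} and integrating, we obtain~\eqref{eq:comparison}
from~\eqref{eq:polar}.

\emph{Equality.} If \eqref{eq:comparison} is an equality, then so is
\eqref{eq:radial} for almost every $\phi$, and $g=\avg{g}R$ on those rays.
In case~(a) this says that $u_i-\sum_{j\ne i}u_j=f_i(\phi)R>0$. By
segregation, $u_i=f_i(\phi)R$ and the other two functions vanish on the
ray. In case~(b) it says that $\sum_iu_i=\abs{g}=0$ on the ray.
\end{proof}

\section{Balanced triples on the circle}\label{sec:circle}

The right-hand side of~\eqref{eq:comparison} can be negative. The first
lemma shows that this does not happen when the $f_i$ have equal norms, and
the second will let us make the norms equal.

\begin{lemma}\label{lem:circle}
Let $(f_1,f_2,f_3)$ be a segregated triple in $H^1(\Circle)$ whose members
have the same $L^2$ norm $N$. Then $\sum_iE(f_i)\ge0$. If equality holds
and $N>0$, then, for some $\alpha$ and after relabeling, $f_i$ is a
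positive multiple of $\sin(\frac32(\phi-\alpha_i))$ on
$(\alpha_i,\alpha_i+2\pi/3)$ and is zero elsewhere.
\end{lemma}

\begin{proof}
We may assume that $N>0$. The $f_i$ are continuous, so the sets
$\{f_i>0\}$ are disjoint, open, and nonempty. Their components are
therefore arcs, at whose endpoints $f_i$ vanishes. Let $\ell_i$ be the
length of a longest component of $\{f_i>0\}$; then
$\ell_1+\ell_2+\ell_3\le2\pi$. An arc of length $\ell$ has first Dirichlet
eigenvalue $\pi^2/\ell^2$. Using this on every component, and then the
convexity of $\ell\mapsto\ell^{-2}$, we find
\[
 \sum_i\int_0^{2\pi}\abs{f_i'}^2\dd\phi
 \ge N^2\sum_i\frac{\pi^2}{\ell_i^2}
 \ge3N^2\frac{\pi^2}{(2\pi/3)^2}
 =\frac94\sum_i\int_0^{2\pi}f_i^2\dd\phi.
\]
Equality in the second step forces $\ell_i=2\pi/3$ for all $i$. The three
longest arcs then cover the circle except for their endpoints, so there are
no other components. Equality in the first step makes each $f_i$ a first
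Dirichlet eigenfunction of its arc.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $S=\{a\in[0,\infty)^3\colon a_1+a_2+a_3=1\}$, and let
$N_1,N_2,N_3\colon S\to[0,\infty)$ be continuous, with $N_i(a)=0$ whenever
$a_i=0$. Then $N_1(a)=N_2(a)=N_3(a)$ for some $a\in S$.
\end{lemma}

\begin{proof}
Put $d_i=\max_jN_j-N_i\ge0$ and $d=d_1+d_2+d_3$. By Brouwer's theorem, the
continuous map
\[
 S\to S,\qquad a\mapsto\Bigl(\frac{a_i+d_i(a)}{1+d(a)}\Bigr)_{i=1,2,3},
\]
has a fixed point, at which $d_i=a_id$ for all $i$. Take an index $i$ for
which $N_i$ is largest at this point. Then $d_i=0$, so $d=0$ or $a_i=0$. In
the first case the $N_j$ are equal. In the second case $N_i=0$, so they all
vanish.
\end{proof}

\section{Optimality and uniqueness}\label{sec:proofs}

\subsection{The functional statement}

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
Each sector state is Lipschitz, vanishes on $\partial B$, and has the form
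$R(r)f(\phi)$ with $E(f)=0$. By \eqref{eq:pairing} and~\eqref{eq:polar},
$Q(Rf)=E(f)$, so $\Ray(U_i^\alpha)=L$. It now suffices to show that a
segregated triple of nonzero functions with $Q(u_i)\le0$ for all $i$
consists of positive multiples of the sector states of one Y-partition.

For $a\in S$, let $f_i^a$ be the functions~\eqref{eq:barycenter} associated
with $(a_1u_1,a_2u_2,a_3u_3)$. The norm
$N_i(a)=\norm{f_i^a}_{L^2(\Circle)}$ is continuous in $a$ and vanishes when
$a_i=0$. By Lemma~\ref{lem:balance}, we can fix $a$ so that the three norms
have a common value $N$. Proposition~\ref{prop:comparison} and
Lemma~\ref{lem:circle} give
\[
 0\ge\sum_ia_i^2Q(u_i)\ge\sum_iE(f_i^a)\ge0 .
\]
Thus equality holds throughout, and $a_iu_i=Rf_i^a$ for each $i$. At least
one $a_iu_i$ is nonzero, so $N>0$. Consequently every $f_i^a$ is nonzero,
and every $a_i$ is positive. The equality case of Lemma~\ref{lem:circle}
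now shows that, after relabeling, $u_i=Rf_i^a/a_i$ is a positive multiple
of $U_i^\alpha$.
\end{proof}

\subsection{From ground states to cells}\label{sec:cells}

The remaining step follows~\cite[Sections~5.4 and~5.5]{Sundqvist}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Lipschitz functions $(U_i^\alpha-\varepsilon)_+$ have compact support
in $\Sigma_i(\alpha)$ and tend to $U_i^\alpha$ in the form norm as
$\varepsilon\downarrow0$. Hence $U_i^\alpha\in H^1_0(\Sigma_i(\alpha))$,
and the Y-partition has energy at most $L$. For an arbitrary
three-partition, Rellich's theorem provides nonnegative ground states
$u_i\in H^1_0(D_i)$. They are segregated, so the energy is at least $L$ by
Theorem~\ref{thm:functional}. Thus $\mathfrak L_3(B)=L$.

Suppose that the energy equals $L$. After relabeling,
Theorem~\ref{thm:functional} gives $u_i=M_iU_i^\alpha$ almost everywhere;
we drop $\alpha$ from the notation. On the connected set $D_i$, the
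function $u_i$ is continuous and strictly positive, by interior regularity
and the strong maximum principle. As $U_i$ is continuous too, we get
$D_i\subset\{U_i>0\}=\Sigma_i$, and so
$H^1_0(D_i)\subset H^1_0(\Sigma_i)$. Conversely, let
$\varphi\in C_c^\infty(\Sigma_i)$. Then $\chi=\varphi/U_i$ is smooth with
compact support in $\Sigma_i$, and multiplication by $\chi$ preserves
$H^1_0(D_i)$. Since $U_i\in H^1_0(D_i)$, it follows that
$\varphi=\chi U_i\in H^1_0(D_i)$. This proves~\eqref{eq:cells}. The
assertion about ground states follows because $\lambda_1(D_i)$ is simple.

Finally, let the partition be regular strong, and suppose that
$\Sigma_i\setminus D_i$ contains a point. By~\eqref{eq:cells} this point
lies in no cell, so it lies on the interface. Then $\Sigma_i\setminus D_i$
contains a compact smooth arc $\Gamma$ of positive length. By continuity of
the trace, every element of $H^1_0(D_i)$ has zero trace on $\Gamma$. This
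is false for $U_i$, and therefore $D_i=\Sigma_i$.
\end{proof}

\section{General angular frequency}\label{sec:general}

Let $\Omega$ be the disc or an annulus $\{s<\abs{x}<1\}$ with $0<s<1$. For
$k\ge3$, let $L_k$ be the first Dirichlet eigenvalue of a sector of
$\Omega$ with opening $2\pi/k$, and let $\lambda$ be the second radial
Dirichlet eigenvalue of $\Omega$. \emph{If $L_k<\lambda$, then $k$ equal
sectors form the minimal $k$-partition of $\Omega$, uniquely in the sense
of Theorem~\ref{thm:main}.} To see this, repeat the proof with $k$
functions, with $k^2/4$ in place of $9/4$, and with the radial factor of
the sector ground state as $R$. The hypothesis replaces~\eqref{eq:gap}. In
case~(b) no $m_i$ exceeds the sum of the others, so the $m_i$ are the side
lengths of a closed, possibly degenerate, planar polygon.

For each fixed $k$ the hypothesis holds on all sufficiently thin annuli.
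Indeed, the substitution $v=\sqrt r\,g$ in the radial equations gives
\[
 L_k\le\frac{\pi^2}{(1-s)^2}+\frac{k^2-1}{4s^2},
 \qquad
 \lambda\ge\frac{4\pi^2}{(1-s)^2}-\frac1{4s^2}.
\]
Thin Dirichlet annuli with odd $k$ are mentioned as an open case in the
introduction of~\cite{HHtori}. On the other hand, the method does not reach
five cells in the disc, since $j_{5/2,1}=5.763\ldots>j_{0,2}$. Nor does it
reprove the theorem of~\cite{HHTsphere}: the second zonal eigenvalue of the
sphere is $2$, which is below the three-lune energy $15/4$.

\section{The planar harmonic oscillator}\label{sec:oscillator}

\begin{proof}[Proof of Theorem~\ref{thm:oscillator}]
Take all radial integrals over $(0,\infty)$, and let $X$ consist of the
profiles of the complex-valued radial functions in $\QH$. Cutting off and
mollifying shows that $C_c^\infty(\R^2)$ is dense in $\QH$ and that
$C_c^\infty([0,\infty))$ is dense in $X$. Put
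\begin{gather*}
 Q(u)=\int_{\R^2}\bigl(\abs{\nabla u}^2+(\abs{x}^2-5)u^2\bigr)\dd x,\\
 q(g)=\int_0^\infty\bigl(\abs{g'}^2+(r^2-5)\abs{g}^2\bigr)r\dd r,
 \qquad R(r)=cr^{3/2}e^{-r^2/2},
\end{gather*}
where again $\int R^2\dd r/r=1$. We have $\int R^2r^{-3}\dd r<\infty$ and
\[
 -(rR')'+(r^2-5)rR=-\tfrac94R/r,
\]
so \eqref{eq:pairing} holds. The radial eigenvalues of $H$ are
$2,6,10,\dots$; the eigenfunctions are $e^{-r^2/2}$ times the Laguerre
polynomials in $r^2$. The second eigenvalue of $q$ is therefore $6-5>0$,
which replaces~\eqref{eq:gap}. With these two facts, the proofs of
Lemma~\ref{lem:ray}, Proposition~\ref{prop:comparison}, and
Theorem~\ref{thm:functional} apply as written.

In Section~\ref{sec:cells}, the truncated sector states still have compact
support, because $R$ tends to zero at infinity. Ground states exist because
$\QH$ embeds compactly in $L^2(\R^2)$, by Rellich's theorem on balls and
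the bound
$\int_{\abs{x}>t}u^2\dd x\le t^{-2}\int_{\R^2}\abs{x}^2u^2\dd x$.
The positivity, multiplication, and trace arguments are local and need no
change.
\end{proof}

\end{document}
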